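\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\del{\partial}
\newcommand\eps{\varepsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Wrinkling cascades]{Kinetic formulation and wrinkling cascades\\ for the hyperbolic Monge--Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{AMS Subject Classification:} 35L70, 53A05, 74K20.
\newline\textit{Key Words:} Monge--Amp\`ere equation, non-Euclidean plates, branch points, kinetic formulation, bending energy.}

\begin{abstract}
The solutions of $\det D^2w=-f''(x)$ describe, in the small-slope approximation, the unstretched shapes of a thin sheet whose edge is longer than its interior. For the growth profiles $f\sim x^{-\alpha}$ we prove that the least bending energy per unit length stays bounded as the sheet becomes infinitely wide, for every $\alpha>0$. The known single-wavelength solutions give this only for $\alpha>1$. Our solutions are exact cascades of wrinkles. When $\alpha>2/3$ their energy is optimal, up to a constant, at every distance from the edge, and we show that such optimality forces the wavelength to be proportional to that distance.

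We also prove that the distribution of the slopes obeys a linear wave equation, however the surface branches. All solutions which are flat at infinity therefore have the same distribution of slopes. It follows that periodic ones exist exactly when $\alpha>2/3$, and that the uniform energy bound fails for some analytic, strictly convex profiles.
\end{abstract}
\maketitle

\section{Introduction}

Consider a thin sheet occupying the strip $\Pi_W:=(1,W)\times\RR$, $1<W\le\infty$, and carrying the metric $dx^2+(1+2\epsilon^2f(x))\,dy^2$. To leading order in $\epsilon$, the sheet can take a shape of height $\epsilon w$ without stretching if and only if
\begin{equation}\label{MA}
w_{xx}w_{yy}-w_{xy}^2=-\kappa(x),\qquad \kappa:=f''.
\end{equation}
The growth profile $f\in C^2[1,\infty)$ is assumed to be convex and to tend to zero at infinity. The standard model for a torn plastic sheet or the edge of a leaf is the power law
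\begin{equation}\label{power}
f(x)=\frac{\alpha}{4(\alpha+1)}\,x^{-\alpha},\qquad
\kappa(x)=\frac{\alpha^2}{4}\,x^{-\alpha-2},\qquad \alpha>0.
\end{equation}

In experiments such sheets display several generations of wrinkles, which become finer towards the edge $x=1$; see Sharon et al.\ \cite{SRMSS} and the computations of Audoly and Boudaoud \cite{AB}. Bella and Kohn \cite{BK} proved energy scaling laws in a class of deformations which stretch, and pointed out that their results do not explain the cascade. Gemmer, Sharon, Shearman, and Venkataramani \cite{GSSV} then proposed, on heuristic and numerical grounds, that the cascade involves no stretching at all: it should appear among the solutions of \eqref{MA}, because it lowers the bending energy of a wide sheet.

The purpose of this paper is to prove this, and to find the order of the least energy for every $\alpha>0$. We also show that convexity of $f$, which makes \eqref{MA} hyperbolic, is not enough for such a result to hold.

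\section{Main results}

By an {\sl isometry} on $\Pi_W$ we mean a function $w$, of class $W^{2,2}$ on each bounded subset of $\Pi_W$, which satisfies \eqref{MA} almost everywhere. It is {\sl periodic} if it has some period $P$ in the variable $y$. For $g\ge0$ and an interval $I$ we set
$$
\la g\ra_I:=\limsup_{L\to\infty}\frac1{2L}\int_{-L}^L\int_I g\,dx\,dy .
$$
The bending energy per unit length is $E(w):=\la|D^2w|^2\ra_{(1,W)}$. We denote by $E_{\rm per}(W)$ its infimum over the periodic isometries on $\Pi_W$, of any period. Since
\begin{equation}\label{trivial}
|D^2w|^2=(w_{xx}+w_{yy})^2+2\kappa,
\end{equation}
the energy density is at least $2\kappa$.

For the power law, the product solutions
\begin{equation}\label{product}
w=k^{-1}\phi(ky)\,x^{-\alpha/2},\qquad \phi'^2+|\phi|^{2\alpha/(2+\alpha)}=1,
\end{equation}
with $\phi$ periodic, were studied in \cite{GSSV}. They have locally finite bending energy exactly when $\alpha>2/3$, and their energy is then of order
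$k^2\int_1^Wx^{-\alpha}dx+k^{-2}$ for $W\ge2$. For the best choice of $k$ it is bounded if $\alpha>1$, but grows like $(\ln W)^{1/2}$ if $\alpha=1$ and like $W^{(1-\alpha)/2}$ if $2/3<\alpha<1$. Our first result removes this growth.

\begin{theorem}\label{T1} {\rm (Existence of cascades.)}
Let $f$ be given by \eqref{power}, and let $a\in[\frac12,1]$ satisfy $a<\frac34+\frac{3\alpha}8$. For every finite $W$ there is a periodic isometry $w\in C^{1,1}(\overline{\Pi}_W)$ such that $|w_y|\le x^{-\alpha/2}$ and
\begin{equation}\label{main}
\frac1P\int_0^P|D^2w(x,y)|^2\,dy\le C\,x^{-\alpha-2a}\qquad\text{for almost every } x\in(1,W),
\end{equation}
where $C$ depends only on $\alpha$ and $a$. In particular,
$$
\sup_W E_{\rm per}(W)<\infty\qquad\text{for every }\alpha>0 .
$$
Moreover, for every $\alpha>0$ there is an isometry on the half-plane $\Pi_\infty$ with $E(w)<\infty$ and $|w_y|\le x^{-\alpha/2}$.
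\end{theorem}

The value $a=1/2$ is always allowed. When $\alpha>2/3$ one may take $a=1$, and then \eqref{main} matches the lower bound $2\kappa$ at each $x$. The wrinkles we construct have wavelength of order $x^a$. The next statement shows that a change of wavelength cannot be avoided.

\begin{theorem}\label{T2} {\rm (Selection of the wavelength.)}
Let $f$ be given by \eqref{power} and let $w$ be an isometry of finite energy on $(R,2R)\times\RR$. Define its wavelength $\lambda(R)$ by $\la w_{yy}^2\ra_{(R,2R)}=R^{1-\alpha}\lambda(R)^{-2}$. Then
$$
\la|D^2w|^2\ra_{(R,2R)}\ge c\,R^{-1-\alpha}\Big(\frac{R^2}{\lambda(R)^2}+\frac{\lambda(R)^2}{R^2}\Big),
$$
where $c>0$ depends only on $\alpha$.
\end{theorem}

Thus an energy of the optimal order $R^{-1-\alpha}$ requires $\lambda(R)\sim R$. Any isometry of energy $E$ satisfies $\lambda(1)\le CE^{1/2}$ and $\lambda(R)\ge E^{-1/2}R^{(1-\alpha)/2}$, so that for $\alpha<1$ bounded energy alone forces an unbounded range of wavelengths as $W\to\infty$. The definition of $\lambda$ presumes that $w_y$ has amplitude $x^{-\alpha/2}$. This is justified by the next theorem.

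We now allow a general profile. An isometry on $\Pi_\infty$ is called {\sl flat at infinity} if
\begin{equation}\label{flat}
\la|D^2w|^2\ra_{(1,R)}<\infty\ \text{ for all } R<\infty,\qquad
\liminf_{R\to\infty}\,\la\min(1,|w_y|)\ra_{(R,R+1)}=0 .
\end{equation}
For $\xi\in\RR$, let $\psi(\cdot,\xi)$ be the unique solution of
\begin{equation}\label{psi}
\psi_{xx}+\xi^2\kappa\,\psi=0,\qquad \lim_{x\to\infty}\psi(x,\xi)=1 .
\end{equation}

\begin{theorem}\label{T3} {\rm (Distribution of the slopes.)}
Let $w$ be an isometry which is flat at infinity. For every $x\ge1$, the distribution of $w_y(x,\cdot)$ on $[-L,L]$ converges weakly, as $L\to\infty$, to a probability measure $\chi(x,\cdot)$ with Fourier transform $\psi(x,\cdot)$. In particular $\chi$ does not depend on $w$, and the profile must satisfy
\begin{equation}\label{moment}
\int_x^\infty(t-x)\,f'(t)^2\,dt\le\frac13 f(x)^2,\qquad x\ge1 .
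\end{equation}
For the power law \eqref{power},
\begin{equation}\label{kernel}
\chi(x,dp)=c_\alpha\,x^{\alpha/2}\big(1-x^{\alpha}p^2\big)_+^{\frac1\alpha-\frac12}\,dp .
\end{equation}
\end{theorem}

It follows that the two thresholds met by the product solutions apply to all periodic patterns, with or without branch points.

\begin{theorem}\label{T4} {\rm (Periodic isometries on the half-plane.)}
Let $f$ be given by \eqref{power}. A periodic isometry on $\Pi_\infty$ which is flat at infinity exists if and only if $\alpha>2/3$. A periodic isometry on $\Pi_\infty$ with $E(w)<\infty$ exists if and only if $\alpha>1$.
\end{theorem}

\begin{theorem}\label{T5} {\rm (An obstruction for convex profiles.)}
Suppose that $\kappa$ is smooth and positive, that $\int_1^\infty\sqrt\kappa\,dx<\infty$, and that $|\psi(x,\xi)|>1$ for some $x\ge1$ and $\xi\in\RR$. Then no isometry is flat at infinity, and
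$$
\lim_{W\to\infty}E_{\rm per}(W)=\infty .
$$
This applies to $f(x)=\ln(1+e^{x_*-x})$ for all large $x_*$.
\end{theorem}

All these results concern the small-slope equation \eqref{MA}. We do not treat the fully nonlinear isometry equations, and we do not identify minimizers or sharp constants.

Two ingredients of the proofs are, to our knowledge, new:
\begin{itemize}
\item a rule for subdividing wrinkles which can be repeated indefinitely with uniform estimates,
\item a linear wave equation for the distribution of $w_y$, valid for all $W^{2,2}$ solutions.
\end{itemize}
Other ingredients are known. Branch points and lines of inflection were introduced in this setting by Gemmer and Venkataramani \cite{GV}. The idea of refining a pattern by replacing one asymptotic sector with three is taken from \cite{GSSV}. It was developed for constant curvature by Shearman and Venkataramani \cite{SV}; see also Derfner, Kupferman, and Maor \cite{DKM} on branch points of finite-bending immersions. Refinement by generations is familiar in other variational problems since Kohn and M\"uller \cite{KM}.

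Where $w_{yy}$ has one sign, \eqref{MA} is linearized by the classical hodograph transformation. Deliyianni and Venkataramani \cite{DV} studied the resulting Cauchy--Goursat problem for wrinkled strips, and observed that the hodograph map may fail to be invertible. Keeping it invertible through arbitrarily many generations is the main point of our construction.

The kernel \eqref{kernel} is, up to normalization, the entropy kernel of isentropic gas dynamics with adiabatic exponent $\gamma=1+\alpha$; see DiPerna \cite{DiPerna} and Lions, Perthame, and Tadmor \cite{LPT}. We borrow the term ``kinetic formulation'' from the latter. Integral identities on slices of a negatively curved graph go back to Efimov and Heinz \cite{Heinz}. Finally, the assumption of finite bending matters: by convex integration, very weak solutions of class $C^{1,\theta}$, $\theta<1/3$, exist in abundance on bounded domains \cite{LP,CHI}.

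The argument is organized as follows.

\smallskip
{\sl Step 1.} In Section 3 we attach a conservation law to every function of $w_y$. Averaging in $y$ gives $\chi_{xx}=\kappa\,\chi_{pp}$, and Theorems \ref{T3} and \ref{T4} follow.

\smallskip
{\sl Step 2.} In Section 4 we describe a single band, that is, a region between two consecutive lines of inflection. It is governed by a linear system which preserves positivity.

\smallskip
{\sl Step 3.} In Section 5 we subdivide the bands at a geometric sequence of distances from the edge. The energy is controlled by the sums $\sum b^3$ and $\sum b^{-1}$ over the widths $b$ of the bands, and both sums obey contracting recursions. This gives \eqref{main}.

\smallskip
{\sl Step 4.} In Section 6 we complete the proofs of Theorems \ref{T1}, \ref{T2}, and \ref{T5} by compactness.

\section{Kinetic formulation}

\subsection{A large class of conservation laws}

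\begin{lemma}\label{Lid}
Let $w$ be an isometry and let $\Phi\in C^2(\RR)$ have bounded first and second derivatives. Then, in the sense of distributions,
\begin{equation}\label{id}
\del_x^2\,\Phi(w_y)-\del_y\big(\Phi'(w_y)\,w_{xx}\big)=\kappa\,\Phi''(w_y).
\end{equation}
\end{lemma}

\begin{proof}
For a smooth function $w$ the third derivatives cancel, and the left-hand side equals $\Phi''(w_y)(w_{xy}^2-w_{xx}w_{yy})$. Apply this to mollifications of $w$. Their Hessians converge in $L^2_{\rm loc}$ and their gradients converge almost everywhere, so each term passes to the limit.
\end{proof}

\subsection{The slope kernel}

Since $f$ is convex and tends to zero, $f(x)=\int_x^\infty(t-x)\kappa\,dt$ and $G(x):=\int_x^\infty t\kappa\,dt<\infty$. If $m$ is a bounded solution of $m''+\xi^2\kappa m=0$, then $xm''$ is integrable. Hence $m'\to0$, $m$ has a limit $m_\infty$, and
$$
m(x)=m_\infty-\xi^2\int_x^\infty(t-x)\,\kappa(t)\,m(t)\,dt .
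$$
Define $f_0:=1$ and $f_{n+1}(x):=\int_x^\infty(t-x)\kappa f_n\,dt$. By induction $0\le f_n\le G^n/n!$. Iterating the integral equation we find that $m=m_\infty\psi$, where
\begin{equation}\label{series}
\psi(x,\xi)=\sum_{n\ge0}(-\xi^2)^nf_n(x).
\end{equation}
This also shows that \eqref{psi} has a unique solution, which is entire in $\xi$.

Fix a smooth function $\zeta\ge0$ supported in $[-1,1]$ with $\int\zeta=1$, and set
$$
m_L(x):=\frac1L\int\zeta(y/L)\,e^{i\xi w_y(x,y)}\,dy .
$$

\begin{lemma}\label{Lav}
Let $w$ be an isometry on $\Pi_\infty$ satisfying the first condition in \eqref{flat}, and let $\xi\in\RR$. Every sequence $L\to\infty$ has a subsequence along which $m_L$ converges locally uniformly to $m_\infty\psi(\cdot,\xi)$, for some constant $m_\infty$.
\end{lemma}

\begin{proof}
By \eqref{id} with $\Phi(p)=e^{i\xi p}$,
$$
m_L''+\xi^2\kappa\,m_L=-\frac{i\xi}{L^2}\int\zeta'(y/L)\,e^{i\xi w_y}\,w_{xx}\,dy .
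$$
By the Cauchy--Schwarz inequality the right-hand side is $O(1/L)$ in $L^1(1,R)$, for each $R$. Since $|m_L|\le1$, the family is bounded in $W^{2,1}(1,R)$, hence precompact in $C[1,R]$. Any limit is a bounded solution of $m''+\xi^2\kappa m=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
A limit $m$ in Lemma \ref{Lav} satisfies
$$
\int_R^{R+1}|1-m|\,dx\le C(\xi,\zeta)\,\la\min(1,|w_y|)\ra_{(R,R+1)},
$$
so that $m_\infty=1$. Thus $m_L\to\psi$. Approximating $\frac12\mathbf 1_{[-1,1]}$ in $L^1$ by functions $\zeta$, we get
$$
\frac1{2L}\int_{-L}^Le^{i\xi w_y(x,y)}\,dy\to\psi(x,\xi).
$$
The first assertion follows from L\'evy's continuity theorem.

By \eqref{series}, $\int p^{2n}d\chi=(2n)!\,f_n$. We have $f_1=f$ and, since $ff''=(f^2/2)''-f'^2$,
$$
f_2(x)=\frac12f(x)^2-\int_x^\infty(t-x)f'^2\,dt .
$$
The inequality $\int p^4d\chi\ge(\int p^2d\chi)^2$ reads $24f_2\ge4f^2$, which is \eqref{moment}.

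For the power law, $g(\xi x^{-\alpha/2})$ solves \eqref{psi} provided
$$
g''+\frac{1+2/\alpha}{z}\,g'+g=0,\qquad g(0)=1 .
$$
Poisson's integral $g(z)=c_\alpha\int_{-1}^1e^{izt}(1-t^2)^{1/\alpha-1/2}dt$ is such a function, and \eqref{kernel} follows.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}

Both existence statements are provided by \eqref{product}. Conversely, let $w$ have period $P$ and be flat at infinity. For almost every $x$ the function $p:=w_y(x,\cdot)$ belongs to $H^1(\RR/P\ZZ)$, and its distribution over a period is \eqref{kernel}. Put $\tau=x^{-\alpha/2}$ and $J_k=\big(\tau(1-2^{-k}),\tau(1-2^{-k-1})\big)$. The continuous function $p$ takes all values in $J_k$, whence
$$
|J_k|^2\le\Big(\int_{\{p\in J_k\}}|p_y|\,dy\Big)^2\le P\,\chi(x,J_k)\int_{\{p\in J_k\}}p_y^2\,dy .
$$
Since $\chi(x,J_k)\le C2^{-k(1/\alpha+1/2)}$, the series $\sum_k2^{k(1/\alpha-3/2)}$ converges. Hence $\alpha>2/3$.

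Now let $w$ be periodic with $E(w)<\infty$. By Poincar\'e's inequality,
$\la w_y^2\ra_{(1,\infty)}\le(P/2\pi)^2E(w)$. So $w$ is flat at infinity, and the mean of $w_y^2$ over a period is $2f(x)$. Therefore $f$ is integrable, that is, $\alpha>1$. \qed

\section{Elementary solutions}

In Sections 4 and 5 the profile is \eqref{power}.

\subsection{The hodograph variables}

We use $\tau:=x^{-\alpha/2}$ as a time variable, which increases towards the edge. Note that $\tau'(x)^2=\kappa$. With $p$ standing for $w_y$, set
$$
r:=\tau+p,\qquad s:=\tau-p,\qquad \beta:=\frac12+\frac1\alpha,
$$
and consider the linear system
\begin{equation}\label{sys}
u_s=\beta\,\frac{v-u}{r+s},\qquad v_r=\beta\,\frac{u-v}{r+s},
\end{equation}
or equivalently
\begin{equation}\label{sys2}
\big((r+s)^\beta u\big)_s=\beta(r+s)^{\beta-1}v,\qquad
\big((r+s)^\beta v\big)_r=\beta(r+s)^{\beta-1}u .
\end{equation}
Given a solution and a sign $\eps=\pm1$, the forms
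\begin{equation}\label{forms}
dy:=\eps\,(u\,dr-v\,ds),\qquad dq:=-\eps\,\tau'\,(u\,dr+v\,ds)
\end{equation}
are closed. For the second one, use $\tau'=-\frac\alpha2\tau^{2\beta}$. Since $dx=(dr+ds)/(2\tau')$ and $dp=(dr-ds)/2$, we find
$$
dq\wedge dx+dp\wedge dy=0,\qquad dq\wedge dp=-\kappa\,dx\wedge dy,\qquad
dx\wedge dy=-\eps\,\frac{u+v}{2\tau'}\,dr\wedge ds .
$$
Therefore, where $u+v>0$, the variables $(x,y)$ are local coordinates and $(q,p)=\nabla w$ for a solution $w$ of \eqref{MA}. Moreover,
\begin{equation}\label{second}
w_{yy}=\frac{\eps}{u+v},\qquad w_{xx}=-4\eps\kappa\,\frac{uv}{u+v}.
\end{equation}

We solve \eqref{sys} in domains
$$
D=\{r\ge r_0,\ s\ge s_0,\ r+s\ge2T\},\qquad r_0,s_0\ge0,\quad r_0+s_0\le2T .
$$
The data are $u$ and $v$ on the {\sl base} $r+s=2T$ (which may be a point), $u$ on the {\sl side} $s=s_0$, and $v$ on the {\sl side} $r=r_0$. Integration of \eqref{sys2} gives a Volterra system with positive kernel. Thus piecewise smooth data determine a unique solution, which is piecewise smooth with singularities on finitely many lines $r=\rm const$ and $s=\rm const$. The function $u$ is continuous in $s$, and $v$ is continuous in $r$. Non-negative data give a non-negative solution. This {\sl comparison principle} also holds for the Goursat problem in a rectangle. Observe that $u=v=\rm const$ is a solution.

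\subsection{Bands}

\begin{definition}\label{Dband}
A band starting at time $T$ consists of a sign $\eps$, a solution $(u,v)$ in a domain $D$ as above, and numbers $r_*,s_*\le3T$, such that:
\begin{itemize}
\item the base lies in $\{r\le r_*,\ s\le s_*\}$;
\item $u(r,s_0)=0$ for $r>r_*$, and $v(r_0,s)=0$ for $s>s_*$;
\item $u,v\ge0$ wherever $r\ge r_*$ or $s\ge s_*$.
\end{itemize}
Its width is $b:=A+B$, where $A:=\int_{r_0}^{r_*}u(r,s_*)\,dr$ and $B:=\int_{s_0}^{s_*}v(r_*,s)\,ds$.
\end{definition}

Let $Y$ be the primitive of $u\,dr-v\,ds$ which vanishes on $\{r=r_0,\ s\ge s_*\}$. Then $Y=b$ on $\{s=s_0,\ r\ge r_*\}$. In the $(x,y)$-plane, the two sides thus end as parallel straight lines at distance $b$.

Let $\Lambda\ge10$ be a number, to be fixed in Section 5. From now on $c$ and $C$ denote positive constants which depend only on $\alpha$, $a$ and $\Lambda$.

\begin{lemma}\label{Lband} {\rm (Estimates in a band.)}
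Every band satisfies the following estimates, and also those obtained by exchanging $(u,r)$ with $(v,s)$.
\begin{enumerate}
\item[(i)] If $r>r_*$ and $r+s\le2\Lambda^2T$, then $u\le Cb/T$.
\item[(ii)] If $r_*<r\le2\Lambda T$ and $s_*<s\le2\Lambda T$, then $u+v\ge cb/T$. If moreover $s\ge4T$, then $u\ge cb/T$.
\item[(iii)] There is a constant $C_0$, independent of $\Lambda$, such that
$$
\int_{s_0}^{5T}v(r,s)\,ds\le C_0\,(T/r)^\beta\,b\qquad\text{for } r\ge3T .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
For $r>r_*$ we have
\begin{equation}\label{rep}
u(r,s)=\beta\,(r+s)^{-\beta}\int_{s_0}^s(r+s')^{\beta-1}\,v(r,s')\,ds' .
\end{equation}
In the ranges of (i) and (ii), this is comparable to $T^{-1}\int_{s_0}^sv(r,s')\,ds'$.

The last integral equals $b-Y(r,s)$ and is non-decreasing in $s$. For $s\ge s_*$ we have $Y(r,s)=\int_{r_0}^ru\,dr'\ge0$. The integral is therefore at most $b$, which proves (i).

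By \eqref{sys2}, $(r+s')^\beta v(r,s')$ is non-decreasing in $r$ for $r\ge r_*$. In the range of (ii) this gives $\int_{s_0}^{s_*}v(r,s')\,ds'\ge cB$, and so $u\ge cB/T$. By symmetry $v\ge cA/T$. If $s\ge4T$, we insert the last bound in \eqref{rep} for $3T<s'<4T$ and obtain $u\ge cA/T$ as well. This proves (ii).

Put $S=5T$ and $M(r)=\int_{s_0}^Sv(r,s)\,ds$. Since $v_r=-u_s$, we have $M'(r)=-u(r,S)$ for $r>3T$. By \eqref{rep},
$$
u(r,S)\ge\frac{\beta\,r^\beta}{(r+S)^{\beta+1}}\,M(r)\ge\Big(\frac\beta r-\frac{\beta(\beta+1)S}{r^2}\Big)M(r).
$$
As $M(3T)\le b$, we get (iii) with $C_0=3^\beta e^{5\beta(\beta+1)/3}$.
\end{proof}

In particular, there are constants $c_1,C_1>0$ such that
\begin{equation}\label{bulk}
c_1\,b/T\le u,\,v\le C_1\,b/T\qquad\text{for } 4T\le r,s\le2\Lambda T .
\end{equation}

\section{Construction of the cascade}

\subsection{Subdivision of a band}

Consider a band of width $b>0$ starting at time $T$, which we call the {\sl parent}. Let $T':=\Lambda T$. On $D\cap\{r+s\ge2T'\}$ its solution is non-negative and its side data vanish. Its restriction to this set is a band of width $b$ starting at time $T'$, with $r_*=2T'-s_0$ and $s_*=2T'-r_0$. We call it the {\sl undivided child}.

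To subdivide instead, take an integer $N\ge2\Lambda$ and set
$$
d:=\frac{2T'-10T}{N},\qquad r_j:=5T+(j-1)d,\qquad s_j:=2T'-r_j\qquad(1\le j\le N+1).
$$
Then $\Lambda T/N\le d\le2\Lambda T/N\le T$ and $r_j,s_j\ge5T$. Write also $s_{N+2}:=s_0$. Given $\theta>0$, we define $2N+3$ children starting at time $T'$.
\begin{itemize}
\item For $0\le j\le N+1$, the {\sl main child} $\mathcal M_j$ has the sign $\eps$ and the sides $r=r_j$, $s=s_{j+1}$. On its base it takes the values of the parent.
\item For $1\le j\le N+1$, the {\sl inserted child} $\mathcal I_j$ has the sign $-\eps$ and the sides $r=r_j$, $s=s_j$. Its base is the point $(r_j,s_j)$, which will be a branch point.
\item On the segment $\{s=s_j,\ r_j<r<r_j+d\}$, $1\le j\le N+1$, we prescribe $u=\theta$ for $\mathcal I_j$ and $u=-\theta$ for $\mathcal M_{j-1}$. All other side data are zero.
\end{itemize}
In the list $\mathcal M_0,\mathcal I_1,\mathcal M_1,\dots,\mathcal I_{N+1},\mathcal M_{N+1}$ the signs alternate. Two consecutive children have a common side, along which they define the same form $dy$. The negative data make room for the inserted children, and their effect must be confined. Let
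$$
Q_j:=(r_j,r_j+d)\times(s_j,s_j+d),
$$
regarded as a subset of $\mathcal M_{j-1}$. We call it a {\sl transition square}.

\begin{lemma}\label{Lsub} {\rm (Subdivision lemma.)}
One can choose $\theta$ so that all the children are bands and the following hold.
\begin{enumerate}
\item[(i)] Outside the transition squares $u,v\ge0$. In $Q_j$, with $V(s):=(r_j+s)^\beta v(r_j,s)$,
$$
(r+s)^\beta v\ge\tfrac12V(s),\qquad (r+s)^\beta(u+v)\ge\tfrac12V(s),\qquad u(r,s_j+d)\ge\theta .
$$
\item[(ii)] In every child, $|uv|\le C\,(b/T)\,(u+v)$ for $T'\le\tau\le\Lambda T'$. The same is true for the undivided child.
\item[(iii)] The widths of the children add up to $b$, and each is at least $cb/N^2$. The widths of $\mathcal M_0$ and $\mathcal M_{N+1}$ are at most $C_0\Lambda^{-\beta}b$. The other widths are at most $4C_1\Lambda b/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $r\le r_j$, the solution in $\mathcal M_{j-1}$ has non-negative data. On the segment $\{r=r_j,\ s_j<s<s_j+d\}$ it is determined by the base, so it coincides with the parent and obeys \eqref{bulk}.

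In $Q_j$ write $(u,v)=(u^0,v^0)-(u^1,v^1)$. Here $(u^0,v^0)$ has the Goursat data $u^0=0$ on $s=s_j$ and $v^0=v$ on $r=r_j$, while $(u^1,v^1)$ has the data $\theta$ and $0$. By comparison, $u^0\ge0$ and $0\le u^1,v^1\le\theta$. By \eqref{sys2}, $(r+s)^\beta v^0\ge V(s)$. Hence, for some constant $c_2\in(0,c_1]$,
$$
v^0\ge c_2\,b/T\ \text{ in } Q_j,\qquad u^0(r,s_j+d)\ge c_2\,bd/T^2 .
$$
We choose
$$
\theta:=\frac{c_2\,b\,d}{4T^2}.
$$
Since $d\le T$, we have $v^0\ge4\theta$. So both $v$ and $u+v$ are at least $v^0/2$, and $u(r,s_j+d)\ge3\theta$. The values leaving $Q_j$ are thus positive, and the comparison principle gives $u,v\ge0$ in the rest of $\mathcal M_{j-1}$. The children $\mathcal I_j$ and $\mathcal M_{N+1}$ have non-negative data. This proves (i). It also shows that Definition \ref{Dband} holds, with $(r_*,s_*)$ equal to
$$
(r_j+d,\,2T'-r_{j-1})\ \text{ for }\mathcal M_{j-1},\qquad (r_j+d,\,s_j)\ \text{ for }\mathcal I_j\qquad(1\le j\le N+1),
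$$
and to $(2T'-s_0,\,5T)$ for $\mathcal M_{N+1}$.

The side data of a main child are non-positive, while the parent is non-negative on these sides. By comparison, $u$ and $v$ do not exceed the values of the parent. Since $r+s\ge2T'>6T$, Lemma \ref{Lband}(i) for the parent gives $\min(u,v)\le Cb/T$. This yields (ii) outside the transition squares, and for the undivided child. In $Q_j$ we have $|u|,v\le Cb/T$ and $u+v\ge cb/T$. In an inserted child $0\le u,v\le\theta$. This proves (ii).

The width of $\mathcal I_j$ is $\theta d$, and $cb/N^2\le\theta d\le c_1bd/(4T)$. The width of $\mathcal M_j$ is the integral of $(u+v)\,dr$ over its base, diminished by $\theta d$ if $j\le N$. The widths therefore add up to $b$. For $1\le j\le N$ the integral lies between $2c_1bd/T$ and $2C_1bd/T$, by \eqref{bulk}. For $j=0$ it is at least $2c_1b$, because the base contains the portion $4T\le r\le5T$. It also equals, in terms of the parent,
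$$
Y(5T,s_1)=\int_{r_0}^{5T}u(r,s_1)\,dr\le C_0\Lambda^{-\beta}b,
$$
by Lemma \ref{Lband}(iii) and $s_1\ge\Lambda T$. The case $j=N+1$ is symmetric.
\end{proof}

\subsection{The generations}

Put $\sigma:=2a/\alpha=a(2\beta-1)$. The assumptions on $a$ imply
\begin{equation}\label{expo}
2\sigma<3\beta,\qquad 2-\beta+2\sigma\ge\beta+1>1 .
\end{equation}
Fix $\Lambda\ge10$ so large that $2C_0^3\Lambda^{2\sigma-3\beta}\le1/2$, and set
$$
\tau_n:=\Lambda^nW^{-\alpha/2},\qquad \ell_n:=\tau_n^{-\sigma},\qquad P:=2\ell_0 .
$$
The bands of generation $n$ start at time $\tau_n$ and are used for $\tau_n\le\tau\le\tau_{n+1}$. In this range $\ell_n$ is comparable to $x^a$. Finitely many generations cover $\tau_0\le\tau\le1$, that is, $1\le x\le W$.

Generation $0$ consists of two bands of opposite signs, with the common sides $r=0$ and $s=0$. Their side data vanish, $u=v=\ell_0/(4\tau_0)$ on the base, and $r_*=s_*=2\tau_0$. Both have width $\ell_0$.

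Let $b$ be the width of a band of generation $n$. If $b\le\ell_{n+1}$, we pass to its undivided child. Otherwise we subdivide it with
$$
N=\lceil Kb/\ell_{n+1}\rceil,\qquad K:=\max(2\Lambda,4C_1\Lambda).
$$
We write $\sum_n$ for sums over the bands of generation $n$.

\begin{lemma}\label{Lwidth} {\rm (Distribution of the widths.)}
For every $n$,
$$
\textstyle\sum_nb=P,\qquad \sum_nb^3\le2P\ell_n^2,\qquad \sum_nb^{-1}\le CP\ell_n^{-2}.
$$
\end{lemma}

\begin{proof}
The first identity follows from Lemma \ref{Lsub}(iii). By the choice of $N$, all children other than $\mathcal M_0$ and $\mathcal M_{N+1}$ have width at most $\ell_{n+1}$. Hence
$$
\textstyle\sum_{n+1}b^3\le2C_0^3\Lambda^{-3\beta}\sum_nb^3+P\ell_{n+1}^2 .
$$
The second estimate follows by induction, from the choice of $\Lambda$.

The reciprocals of the widths of the children of a subdivided band add up to at most $CN^3/b\le Cb^2\ell_{n+1}^{-3}$. By the Cauchy--Schwarz inequality, $\sum_nb^2\le\sqrt2\,P\ell_n$. Thus
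$$
\textstyle\sum_{n+1}b^{-1}\le\sum_nb^{-1}+CP\ell_{n+1}^{-2}.
$$
The third estimate follows, since $\ell_n^{-2}$ grows geometrically.
\end{proof}

\subsection{Lower bound for the Jacobian}

\begin{lemma}\label{Ljac}
The function $u+v$ is bounded below by a positive constant, depending on $W$. For almost every $\tau\in(\tau_n,\tau_{n+1})$,
$$
{\textstyle\sum_n}\int\frac{dp}{u+v}\le CP\,\tau_n^2\,\ell_n^{-2},
$$
where each integral is taken over the section of the band at time $\tau$.
\end{lemma}

\begin{proof}
{\bf Step 1.} Call {\sl $u$-rays} the lines $r=\rm const$ and {\sl $v$-rays} the lines $s=\rm const$, followed in the direction of increasing time. We disregard the finitely many rays along which the solution is singular. A ray starts either on a base of generation $0$, or on a side of some band; this band determines its generation $m$. At each later time $\tau_n$ the ray enters a main or undivided child through its base. It therefore meets each later section exactly once.

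A ray which starts with zero data is called {\sl ordinary}. In the band where they start, ordinary $u$-rays have $r>r_*$ and ordinary $v$-rays have $s>s_*$.

We give a ray of generation $m$ the weight $\omega:=\tau_m^{\beta-1}b$. Here $b$ is the width of the band where it starts, except for the rays with data $-\theta$, for which we use the width $\theta d$ of the adjacent inserted child. The labels $r$ or $s$ of the rays starting in one band range over at most $[0,2\tau_{m+1}]$. By Lemma \ref{Lwidth}, the integral of $1/\omega$ over all rays of generation $m$ is at most
\begin{equation}\label{weights}
CP\,\tau_m^{2-\beta}\,\ell_m^{-2}.
\end{equation}

{\bf Step 2.} An ordinary $u$-ray of generation $m$ is said to be {\sl charged} once $s\ge4\tau_m$, and an ordinary $v$-ray once $r\ge4\tau_m$. A ray with data $-\theta$ is charged once it has left its transition square. The remaining rays are charged from the start. We claim that, during generation $n$,
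\begin{equation}\label{charged}
(r+s)^\beta u\ge c\,2^{m-n}\omega,\qquad\text{respectively}\qquad(r+s)^\beta v\ge c\,2^{m-n}\omega,
\end{equation}
along a charged $u$-ray, respectively $v$-ray.

Consider first the point where the ray becomes charged. For a ray which is not ordinary, \eqref{charged} follows from the data and Lemma \ref{Lsub}(i). For an ordinary ray it follows from Lemma \ref{Lband}(ii). Indeed, this point is reached before the time $\tau_{m+1}+2\tau_m$. If it lies in generation $m+1$, then it lies in the undivided child, in $\mathcal M_0\cap\{r\le5\tau_m\}$, or in $\mathcal M_{N+1}\cap\{s\le5\tau_m\}$. On these sets the child coincides with the parent.

Afterwards we use \eqref{sys2}. Since $v\ge0$ everywhere, $(r+s)^\beta u$ does not decrease along a $u$-ray. Along a $v$-ray, $(r+s)^\beta v$ can decrease only in a transition square. This happens at most once per generation and costs at most a factor $2$. The claim is proved.

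{\bf Step 3.} At each point of generation $n$, at least one of the two rays through it satisfies
\begin{equation}\label{one}
(r+s)^\beta(u+v)\ge c\,2^{m-n}\omega .
\end{equation}
In a transition square, the $v$-ray comes from the base and enters the square at $r=r_j\ge5\tau_{n-1}$. It is already charged there, and \eqref{one} follows from Lemma \ref{Lsub}(i). Elsewhere $u,v\ge0$, so \eqref{one} holds if either ray is charged.

Suppose that neither is charged, so that both are ordinary. If the $u$-ray has generation less than $n$, then $s<4\tau_{n-1}$. All $v$-rays of generation $n$ have $s>s_*\ge5\tau_{n-1}$. So the $v$-ray also has generation less than $n$, and $r<4\tau_{n-1}$. This contradicts $r+s\ge2\tau_n$. The same argument applies with the two rays exchanged. Hence both rays have generation $n$, and \eqref{one} is the first part of Lemma \ref{Lband}(ii).

The positive lower bound follows from \eqref{one}. On a section we have $dp=dr=-ds$. Thus \eqref{one} and \eqref{weights} give
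$$
{\textstyle\sum_n}\int\frac{dp}{u+v}\le CP\,\tau_n^\beta\sum_{m=0}^n2^{n-m}\,\tau_m^{2-\beta+2\sigma}.
$$
By \eqref{expo} and $\Lambda\ge10$, the sum is at most a constant times its last term.
\end{proof}

\subsection{Proof of the estimate \eqref{main}}

We glue consecutive bands along their common sides, and each generation to the next along $\tau=\tau_{n+1}$. The result is a cylinder. It is divided by finitely many segments $r=\rm const$, $s=\rm const$, $\tau=\tau_n$ into cells, in which $u$ and $v$ are smooth up to the boundary.

The forms \eqref{forms} are closed in each cell, and their restrictions to a dividing segment agree from both sides. Indeed, on $s=\rm const$ they involve only $\eps u$, which is continuous in $s$ within a band and matches on common sides. The same holds for $\eps v$ on $r=\rm const$, and both functions are continuous across $\tau=\tau_n$. So the forms have continuous, piecewise smooth primitives $y,q$ on the universal cover.

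Along a section, $p$ increases and decreases alternately, and so does the sign $\eps$. Since $u+v>0$, the function $y$ is strictly monotone along the section. It changes by $P$ in one turn, as it does at $\tau=\tau_0$. Hence $(x,y)$ is a homeomorphism of the cover onto $[1,W]\times\RR$. By Lemma \ref{Ljac}, $p$ and $q$ are Lipschitz functions of $(x,y)$. By Section 4.1, $(q,p)=\nabla w$ for a solution $w\in C^{1,1}$ of \eqref{MA}. On the section $\tau=\tau_0$ we have $dq=0$ and $\oint p\,dy=0$, so $q$ and $w$ have period $P$. Since $r,s\ge0$, we have $|w_y|\le\tau$.

Let $\tau_n<\tau<\tau_{n+1}$. By \eqref{second} and Lemma \ref{Ljac},
$$
\frac1P\int_0^Pw_{yy}^2\,dy=\frac1P\,{\textstyle\sum_n}\int\frac{dp}{u+v}\le C\,x^{-\alpha-2a}.
$$
If $n\ge1$, the children of a band of width $b$ occupy a $y$-interval of length $b$, and there $|w_{xx}|\le C\kappa b/\tau_n$ by Lemma \ref{Lsub}(ii). By Lemma \ref{Lwidth},
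$$
\frac1P\int_0^Pw_{xx}^2\,dy\le\frac{C\kappa^2}{P\tau_n^2}\,{\textstyle\sum_{n-1}}b^3\le C\,x^{-\alpha-4+2a}.
$$
The final bound also holds for $n=0$, where $0\le u,v\le\ell_0/(4\tau_0)$. Since $a\le1$ and $x\ge1$, \eqref{main} follows from \eqref{trivial}. Taking $a=1/2$ and integrating in $x$, we obtain $\sup_WE_{\rm per}(W)<\infty$. \qed

\section{Compactness and the limit of wide sheets}

We use two standard facts. First, a sequence of isometries with Hessians bounded in $L^2$ of a rectangle has, after subtraction of affine functions, a subsequence converging weakly in $W^{2,2}$. The gradients and their traces on segments converge strongly in $L^2$. The limit is an isometry, because $\det D^2w=\del_x(w_xw_{yy})-\del_y(w_xw_{xy})$.

Second, let $w$ be a periodic isometry on $\Pi_W$. By the weak-type maximal inequality, there is an absolute constant $C_*$ such that
\begin{equation}\label{max}
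\sup_{L>0}\frac1{2L}\int_{\bar y-L}^{\bar y+L}\int_1^W|D^2w|^2\,dx\,dy\le C_*E(w)
\end{equation}
for all $\bar y$ in a set filling more than half of a period.

\subsection{End of the proof of Theorem \ref{T1}}

Take the solutions of Section 5 with $a=1/2$ and $W\to\infty$, translated so that \eqref{max} holds with $\bar y=0$. Since $w_y$ is bounded, it suffices to subtract affine functions of $x$ alone. A diagonal subsequence converges to an isometry on $\Pi_\infty$. The bounds $E(w)<\infty$ and $|w_y|\le x^{-\alpha/2}$ pass to the limit. \qed

\subsection{Proof of Theorem \ref{T2}}

There is $c_0>0$ such that
$$
\int_0^1\int_1^2(w_{xx}^2+w_{yy}^2)\,dx\,dy\ge c_0
$$
for every isometry on this square. Otherwise, by \eqref{trivial} and compactness, there would be an isometry with $w_{xx}=w_{yy}=0$. Then $w_{xy}$ would be constant, although $w_{xy}^2=\kappa$ is not.

For every $\ell>0$, the function $R^{\alpha/2}\ell^{-1}w(Rx,\ell y)$ is an isometry on $(1,2)\times\RR$. Averaging over unit squares, we get
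$$
R^{\alpha+3}\ell^{-2}\,\la w_{xx}^2\ra_{(R,2R)}+\ell^2\lambda(R)^{-2}\ge c_0 .
$$
This shows that $\lambda(R)<\infty$. With $\ell^2=c_0\lambda(R)^2/2$ we find $\la w_{xx}^2\ra_{(R,2R)}\ge\frac14c_0^2R^{-3-\alpha}\lambda(R)^2$. The energy is at least the larger of $\la w_{xx}^2\ra_{(R,2R)}$ and $\la w_{yy}^2\ra_{(R,2R)}$, and the theorem follows. \qed

\subsection{Proof of Theorem \ref{T5}}

A characteristic function has modulus at most $1$, so the first assertion follows from Theorem \ref{T3}. For the second we must show that bounded energy forces flatness in the limit $W\to\infty$, even though the periods are unbounded.

We now write $\tau(x):=\int_x^\infty\sqrt\kappa\,dt$. By a theorem of Vodop'yanov and Gol'dshtein \cite{VG}, a planar map of class $W^{1,2}_{\rm loc}$ whose Jacobian is positive almost everywhere is continuous. Applied to $(w_y,w_x)$, it shows that $\nabla w$ is continuous.

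\begin{lemma}\label{Lpers} {\rm (Persistence of large oscillations.)}
Let $w$ be an isometry on $\Pi_W$ with period $P$, let $1<x_0<x_1<W$, and let $p_0\in\RR$. No connected component of
$$
\big\{(x,y)\in(x_0,W)\times\RR/P\ZZ:\ w_y>p_0+\tau(x)\big\}
$$
is contained in $\{x<x_1\}$. The same holds for the set where $w_y<p_0-\tau(x)$.
\end{lemma}

\begin{proof}
Let $U$ be such a component. Let $\mu$ be the image of the Lebesgue measure on $U$ under $(x,y)\mapsto(x,w_y)$. It is a non-zero measure on
$$
\mathcal G:=\{x_0<x<W,\ p>p_0+\tau(x)\}.
$$
Let $\eta(x)\Phi(p)$ be a test function on $\mathcal G$. The set $Z=\{x\in{\rm supp}\,\eta,\ w_y\in{\rm supp}\,\Phi\}$ is compact, and so are $Z\cap U$ and $Z\setminus U$. We test \eqref{id} with $\eta$ times a cutoff equal to $1$ near $Z\cap U$ and to $0$ near $Z\setminus U$. This gives $\int(\eta''\Phi-\kappa\eta\Phi'')\,d\mu=0$. Hence
$$
\mu_{xx}=\kappa\,\mu_{pp}\quad\text{in }\mathcal G,\qquad \mu=0\quad\text{for } x>x_1 .
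$$
This equation is strictly hyperbolic with smooth coefficients, and its characteristics are $p\pm\tau(x)=\rm const$. The characteristic triangle issuing from a point of $\mathcal G$ in the direction of increasing $x$ stays in $\mathcal G$. By uniqueness for the Cauchy problem $\mu=0$, a contradiction. The second statement follows by replacing $w$ with $-w$.
\end{proof}

Suppose that $w_k$ are periodic isometries on $\Pi_{W_k}$, with $W_k\to\infty$ and $E(w_k)\le M$. Fix $x_0>1$, $L>0$ and $\delta>0$. We may take a period $P>2L$ for $w_k$. Call an interval of length $2L$ {\sl bad} if the oscillation of $\del_yw_k(x_0,\cdot)$ on it exceeds $2\tau(x_0)+2\delta$. To a bad interval we can assign a level $p_0\in\delta\ZZ$ such that it contains a point where $\del_yw_k>p_0+\delta+\tau(x_0)$ and a point where $\del_yw_k<p_0-\tau(x_0)$.

For large $k$, choose $x_1\in(W_k/2,W_k)$ such that $\del_yw_k(x_1,\cdot)\in H^1$ and
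$$
\int_0^P|\del_y^2w_k(x_1,y)|\,dy\le P\sqrt{2M/W_k}.
$$
Consider a family of disjoint bad intervals in $\RR/P\ZZ$, of which $n(p_0)$ have the level $p_0$. They provide at least $n(p_0)$ points of the two kinds which alternate around the circle. By Lemma \ref{Lpers}, each point is joined to the circle $x=x_1$ by a path in $x_0\le x\le x_1$ along which the corresponding inequality, with $\tau(x)$ in place of $\tau(x_0)$, persists. Paths of different kinds are disjoint, so their endpoints alternate as well. Therefore $\del_yw_k(x_1,\cdot)$ crosses $[p_0,p_0+\delta]$ at least $n(p_0)$ times, and
$$
\delta\sum_{p_0}n(p_0)\le P\sqrt{2M/W_k}.
$$
Taking a maximal family, we see that the centers of bad intervals fill at most the fraction $4L\delta^{-1}\sqrt{2M/W_k}$ of a period. This fraction tends to zero.

We can thus choose integers $j_k\to\infty$ and points $\bar y_k$ satisfying \eqref{max} such that, with $L=j_k$ and $\delta=1/j_k$, the interval centered at $\bar y_k$ is not bad for any $x_0\in\{2,\dots,j_k\}$. Translate by $\bar y_k$, subtract affine functions, and pass to the limit. We obtain an isometry $w$ on $\Pi_\infty$ with $E(w)<\infty$, such that the oscillation of $w_y(x_0,\cdot)$ on $\RR$ is at most $2\tau(x_0)$ for all integers $x_0\ge2$.

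Apply Lemma \ref{Lav} to $w$. The limit $m=m_\infty\psi$ satisfies $|m|\le1$ and
$$
|m(x_0)|\ge1-2|\xi|\,\tau(x_0)\to1\qquad\text{as } x_0\to\infty .
$$
Hence $|m_\infty|=1$ and $|\psi|\le1$ everywhere, contrary to the assumption. This proves that $E_{\rm per}(W)\to\infty$.

Finally, let $f=\ln(1+e^{x_*-x})$ and $z:=\tanh\frac{x-x_*}2$. Then $\kappa=(1-z^2)/4$, and \eqref{psi} becomes Legendre's equation
$$
\big((1-z^2)\psi_z\big)_z+\xi^2\psi=0,\qquad \psi|_{z=1}=1 .
$$
For $\xi^2=3/4$ its solution is the Legendre function $P_{1/2}(z)$, which diverges logarithmically as $z\to-1$. Thus $|\psi(1,\xi)|>1$ for all large $x_*$, and Theorem \ref{T5} is proved. \qed

\end{document}
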